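# A short proof of Miyashita's theorem on pseudo-Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita proved, under two auxiliary hypotheses, that a pseudo-Gorenstein graded ring is Gorenstein if its canonical trace contains a regular sequence of length two in the least positive degree of the ring. We prove this in a few lines. Instead of embedding the canonical module $\omega$ in the ring $R$, we embed $R$ in $\omega$. Every map $\omega\to R$ is then an endomorphism of $\omega$, hence a scalar. The same argument gives the non-Cohen–Macaulay and module versions of the theorem. We also show that both auxiliary hypotheses can be dropped.

## 1. Introduction

Throughout, $R=\bigoplus_{i\ge0}R_i$ is a commutative graded ring, $R_0=k$ is a field, and $\mathfrak m=\bigoplus_{i>0}R_i\neq0$. Put
$$d=\min\{i>0: R_i\ne0\}.$$
A *form* on a graded module $M$ is a homogeneous $R$-linear map $M\to R$ of any degree. The *trace* $\operatorname{tr}(M)$ is the sum of the images of all forms. It does not change when the grading of $M$ is shifted.

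When $R$ is Noetherian, $\omega$ denotes its graded canonical module, the graded $k$-dual of $H^{\dim R}_{\mathfrak m}(R)$. We write $-a$ for the least degree in which $\omega$ is nonzero. The ring is *quasi-Gorenstein* if $\omega\cong R(a)$; for Cohen–Macaulay rings this is the same as Gorenstein. A Cohen–Macaulay ring is *pseudo-Gorenstein* if $\dim_k\omega_{-a}=1$.

**Theorem 1** (Miyashita [M1, Theorem 1.2]). *Let $R$ be Cohen–Macaulay and generically Gorenstein. Suppose that $\omega_{-a}$ contains an element $f$ with $\operatorname{ann}f=0$, and that $\operatorname{tr}(\omega)$ contains an $R$-regular sequence $\theta_1,\theta_2\in R_d$. If $R$ is pseudo-Gorenstein, then $R$ is Gorenstein.*

### Previous work

An earlier special case is [M2, Theorem 3.5]. The only proof of the full theorem known to me is that of [M1], which has four stages.

1. Use generic Gorensteinness to realize $\omega$ as a graded ideal $I$.
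2. Pass to the graded total quotient ring and apply the formula $\operatorname{tr}(I)=II^{-1}$ of [HHS].
3. If $I\ne Rf$, choose $f'\in I\setminus Rf$ and an index $j$ with $\theta_jf'/f\notin R$. Analyse an expansion of $\theta_j$ in $II^{-1}$ term by term to obtain a free summand of $I$.
4. Apply the criterion that $\operatorname{tr}(\omega)=R$ implies quasi-Gorensteinness.

Descriptions of the lowest-degree part of the trace also appear in [M3, Lemma 2.12], [OWY, Proposition 2.2] and [HM, Lemma 2.1]. These too rest on fractional ideals and the formula for $II^{-1}$.

### What is new

Section 2 is a complete proof of Theorem 1 from two textbook properties of $\omega$. Stages 1, 2 and 4 disappear. Stage 3 reduces to a one-line degree count and a cancellation, which give $\omega=Rf$ directly. These two elementary steps have counterparts in [M1, Theorem 3.4 and Lemma 3.1].

The saving comes from regarding maps $\omega\to R$ as endomorphisms of $\omega$. Embeddings $R\subseteq\omega$ and their conductors are familiar from the theory of almost Gorenstein rings [GMP, GTT].

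Sections 3 and 4 are not needed for Theorem 1. Section 3 shows that the same proof gives the more general versions in [M1]. Section 4 uses a calculation of Hibi and Miyashita [HM] to obtain the following strengthening.

**Theorem 2.** *Let $R$ be Noetherian. If $\dim_k\omega_{-a}=1$ and $\operatorname{tr}(\omega)$ contains an $R$-regular sequence $\theta_1,\theta_2\in R_d$, then $R$ is quasi-Gorenstein.*

## 2. Proof of Theorem 1

We use two standard facts about the canonical module of a Cohen–Macaulay ring.

* Every endomorphism of $\omega$ is multiplication by an element of $R$ [BH, Theorem 3.3.4(d) and Proposition 3.6.9].
* Every nonzerodivisor of $R$ is a nonzerodivisor on $\omega$, since $\omega$ is maximal Cohen–Macaulay.

*Proof.* Shift the grading so that $\deg f=0$, and identify $R$ with $Rf\subseteq\omega$. Then $\omega_0=k$ and $\omega_i=0$ for $i<0$. Suppose that $\omega\neq R$, so that the graded ideal $\mathfrak c=\{r\in R: r\omega\subseteq R\}$ lies in $\mathfrak m$.

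A map $\omega\to R$ is an endomorphism of $\omega$, so it is multiplication by an element of $R$, necessarily in $\mathfrak c$. Thus $\operatorname{tr}(\omega)\subseteq\mathfrak c\,\omega$. Since $\mathfrak c$ is zero in degrees below $d$,
$$\theta_1,\theta_2\in(\mathfrak c\,\omega)_d=\mathfrak c_d\,\omega_0=\mathfrak c_d .$$

For any $x\in\omega$, the elements $\theta_1x$ and $\theta_2x$ therefore lie in $R$, and $\theta_2(\theta_1x)=\theta_1(\theta_2x)$. As $\theta_2$ is a nonzerodivisor on $R/\theta_1R$, we get $\theta_1x\in\theta_1R$. Cancelling $\theta_1$ gives $x\in R$. This contradicts $\omega\ne R$, so $R$ is Gorenstein. ∎

## 3. The non-Cohen–Macaulay and module versions

In this section $R$ need not be Noetherian. Consider two properties of a graded module $M$.

* **(P1)** $\varphi(x)\,y=\varphi(y)\,x$ for every form $\varphi$ and all $x,y\in M$.
* **(P2)** Every nonzerodivisor of $R$ is a nonzerodivisor on $M$.

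**Proposition 3.** *Let $M$ satisfy (P1) and (P2) and have lowest nonzero component $kf$, with $\operatorname{ann}f=0$. If $\operatorname{tr}(M)$ contains an $R$-regular sequence $\theta_1,\theta_2\in R_d$, then $M=Rf$.*

*Proof.* By (P1), $\varphi(x)f=\varphi(f)x$. So once $R$ is identified with $Rf$, every form $\varphi$ is multiplication by $\varphi(f)$. By (P2), $\theta_1$ can be cancelled in $M$. The proof in Section 2 now applies with $M$ in place of $\omega$. ∎

**Lemma 4.** *Properties (P1) and (P2) hold in each of the following cases:*

*(a) $M$ is a graded ideal of $R$;*

*(b) $R$ is Noetherian, $M=\omega$, and $\operatorname{tr}(\omega)$ contains a nonzerodivisor.*

*Proof.* (a) We have $\varphi(x)y=\varphi(xy)=\varphi(y)x$, and (P2) is clear.

(b) Let $S\subseteq R$ be a graded Noether normalization with fraction field $F$. Put $A=R\otimes_SF$, a finite-dimensional $F$-algebra. Graded local duality over $S$ [BH, Theorem 3.6.19] gives $\omega\cong\operatorname{Hom}_S(R,S)$ up to a shift. This module is torsion-free over $S$, so it embeds in its localization
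$$\omega\otimes_SF=A^\vee:=\operatorname{Hom}_F(A,F).$$
A nonzerodivisor of $R$ remains a nonzerodivisor in the Artinian localization $A$, so it is a unit there. This proves (P2).

It also shows that the images of the localized forms $A^\vee\to A$ generate $A$. Hence for each local factor $B$ of $A$, one of them induces a surjection $B^\vee\to B$. This surjection is bijective because both sides have the same dimension over $F$. Thus $A^\vee\cong A$. The identity in (P1) holds on every cyclic module, so it holds on $A^\vee$, and therefore on $\omega\subseteq A^\vee$. ∎

Proposition 3 and Lemma 4(b) prove Theorem 2 when a generator of $\omega_{-a}$ has zero annihilator. This contains the non-Cohen–Macaulay statements [M1, Theorems 3.6 and 3.7].

The module statement [M1, Theorem 3.4] follows as well. There $M=I\oplus N$ up to a shift, where $I$ is a graded ideal with a nonzerodivisor $f$ in its lowest degree. The module $N$ lives in higher degrees and satisfies $\operatorname{tr}(N)_d=0$. It is assumed that the lowest component of $M$ is one-dimensional and that $\operatorname{tr}(M)_d$ contains a regular sequence of length two.

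In this situation the lowest component of $I$ is $kf$, and $\operatorname{tr}(I)_d=\operatorname{tr}(M)_d$. Proposition 3 and Lemma 4(a) give $I=Rf$. In particular $I$ has a free summand, which is the conclusion stated in [M1].

## 4. The annihilator hypothesis is automatic

The calculation below appears, for standard graded Cohen–Macaulay rings and in the language of fractional ideals, in the proof of [HM, Lemma 2.1]. For those rings, Theorem 2 is therefore implicit in [HM] combined with [M1].

**Lemma 5.** *In Proposition 3, the hypothesis $\operatorname{ann}f=0$ follows from the other hypotheses.*

*Proof.* Shift so that $\deg f=0$. It suffices to find a form whose value at $f$ is a nonzerodivisor. A nonzero homogeneous element of $R$ of degree below $d$ is a unit. So we may assume that every form of degree below $d$ kills $f$.

Since $M_0=kf$ and $M$ is zero in negative degrees, we can write
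$$\theta_i=\alpha_i(f)+\sum_j\varphi_{ij}(x_{ij})\qquad(i=1,2),$$
where $\alpha_i$ is a form of degree $d$ and each $\varphi_{ij}$ is a form of degree below $d$. By (P1), $\varphi_{ij}(x_{ij})f=\varphi_{ij}(f)x_{ij}=0$. With $u_i=\alpha_i(f)\in R_d$, we obtain
$$\theta_1f=u_1f,\qquad \theta_2f=u_2f.$$

Apply $\alpha_2$ to the first equation and $\alpha_1$ to the second. This gives $\theta_1u_2=u_1u_2=\theta_2u_1$. By regularity $u_1\in\theta_1R$, and comparing degrees gives $u_1=\lambda\theta_1$ with $\lambda\in k$. By (P2), $u_1f=\theta_1f\ne0$, so $\lambda\ne0$. Hence $\alpha_1(f)=\lambda\theta_1$ is a nonzerodivisor. ∎

*Proof of Theorem 2.* Write $\omega_{-a}=kf$. By Lemma 4(b), $\omega$ satisfies (P1) and (P2). Lemma 5 gives $\operatorname{ann}f=0$, and Proposition 3 gives $\omega=Rf\cong R(a)$. ∎
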